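# A short proof of Reeder's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeder's conjecture expresses the graded multiplicity of a small module in the exterior algebra of a simple Lie algebra in terms of its zero weight space. We prove a two-parameter strengthening in all types, without computer calculation. In the exceptional types, the difference of the two sides is a rational function with five zeros and at most four poles. In types B, C and D, both sides satisfy the same difference equation.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\mathfrak h$, Weyl group $W$, roots $\Phi$, root lattice $Q$ and Weyl vector $\rho$. Let $h$ be its Coxeter number, $e_i$ its exponents, and $d_i=e_i+1$. Write $H^k$ for the $W$-harmonic polynomials of degree $k$ on $\mathfrak h$.

A finite-dimensional $\mathfrak g$-module $V$ is *small* if its weights lie in $Q$ and none is twice a root. A dominant weight $\lambda$ is small if $V_\lambda$ is. We write $\chi_V$ for the character of $V$ and $V^0$ for its zero weight space.

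**Theorem A** (Reeder's conjecture [R1, Conj. 7.1]). *If $V$ is small, then*
$$P_V(u):=\sum_n \dim\operatorname{Hom}_{\mathfrak g}(V,\Lambda^n\mathfrak g)\,u^n=\sum_{j,k}\dim\operatorname{Hom}_W(V^0,\Lambda^j\mathfrak h\otimes H^k)\,u^{j+2k}.$$

**Previous results.** Reeder and Kostant proved the case $u=1$ [R1]. Type A follows by comparing formulas of Stembridge [St1] with those of Kirillov–Pak and Molchanov. Bazlov [Ba] treated the adjoint module.

Di Trani proved types B and C in [D1], and type D and the exceptional types in [D2]. He checks the Weyl group formulas of Gyoja–Nishiyama–Shimura against Stembridge's recurrences [St2]. This requires identifying every $V^0$ and reducing the recurrences at length. Computer algebra finishes type D and does the exceptional types. Unpublished case-by-case verifications by De Concini–Papi (type B) and Stembridge (all types) are reported in [RSh, §3]. I know of no other proof.

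**What is new.** We add a second parameter, which makes interpolation possible. Let $T$ be a compact maximal torus and $(a;q)=\prod_{i\ge0}(1-aq^i)$. For $0<q,t<1$ define two linear functionals on characters:
$$\langle f\rangle=\frac{\int_T f\Delta}{\int_T\Delta},\qquad\text{where }\ \Delta=\prod_{\alpha\in\Phi}\frac{(e^\alpha;q)}{(te^\alpha;q)},$$
$$M(\chi_V)=\frac1{|W|}\sum_{w\in W}\operatorname{tr}(w|V^0)\frac{\det_{\mathfrak h}(1-qw)}{\det_{\mathfrak h}(1-tw)}=\sum_j(-q)^j\operatorname{Hilb}_t\,(V^0\otimes\Lambda^j\mathfrak h\otimes\mathbb C[\mathfrak h])^W .$$

**Theorem B.** *If $V$ is small, then $\langle\chi_V\rangle=M(\chi_V)/M(1)$.*

I have not found Theorem B in the literature in this generality. Its proof uses no table of zero weight spaces, no formula from [D1] or [D2], and no computer. It is not type-free: Section 3 is uniform, but the exceptional types end with a five-row table of root data, and the classical types need a separate calculation.

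## 2. Standard results used

Let $G$ be a connected group with Lie algebra $\mathfrak g$, and let $I=\mathbb C[\mathfrak g]^G=\mathbb C[\mathfrak h]^W=\mathbb C[p_1,\dots,p_r]$, with $\deg p_i=d_i$.

**(F1)** Classically, $P_{\mathbb C}(u)=\prod(1+u^{2e_i+1})$, $\ \mathbb C[\mathfrak h]=I\otimes H$, and $H^k\otimes\mathrm{sgn}\cong H^{rh/2-k}$. Solomon's formula [So], valid for every finite reflection group, says that $M(1)=\prod(1-qt^{e_i})/(1-t^{d_i})$.

**(F2)** (Kostant [K].) The ring $\mathbb C[\mathfrak g]/(p_1,\dots,p_r)$ is the coordinate ring of the nilpotent cone. The cone is normal, and its non-regular locus has codimension 2. At a regular element $x$, the gradients $\nabla p_i(x)$ form a basis of the centralizer of $x$. The $I$-module $(V_\lambda\otimes\mathbb C[\mathfrak g])^G$ is free of rank $\dim V_\lambda^0$, with generators of degree at most the height $\operatorname{ht}\lambda$.

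**(F3)** (Broer [Br].) For small $V$, the restriction map $(V\otimes\mathbb C[\mathfrak g])^G\to(V^0\otimes\mathbb C[\mathfrak h])^W$ is bijective.

**(F4)** (Macdonald, Cherednik; see [M2, Ch. 4 and §5.3].) Let $m_\lambda$ be the orbit sums, for dominant $\lambda\in Q$. The Macdonald polynomials $P_\lambda=m_\lambda+(\text{lower terms})$ are orthogonal for $\Delta$. Their coefficients lie in $\mathbb Q(q,t)$ and are invariant under $(q,t)\mapsto(q^{-1},t^{-1})$. In particular $\langle g\rangle$ is the coefficient of $P_0=1$ in $g$.

Let $P^\vee$ be the coweight lattice. For each $f\in\mathbb Q[P^\vee]^W$ there is an operator $D_f$ with $D_fP_\lambda=f(q^\lambda t^\rho)P_\lambda$. Its matrix in the basis $m_\lambda$ has entries in $\mathbb Q[q^{\pm1},t^{\pm1/2}]$ and becomes scalar at $q=1$.

(The last sentence is visible from the construction. The operator $D_f=f(Y)$ is built from Demazure–Lusztig operators and elements of $W\ltimes P^\vee$. These preserve $\mathbb Q[q^{\pm1},t^{\pm1/2}][Q]$, and at $q=1$ they commute with multiplication by $W$-invariants.)

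**(F5)** ([BEG], [Ro]; see [RSo, §2].) If $m>0$ is prime to $h$, some copy of $\mathfrak h^*$ in degree $m$ of $\mathbb C[\mathfrak h]$ generates an ideal of finite codimension. By the Koszul complex, the quotient $L_m$ has graded character $\det(1-t^mw)/\det(1-tw)$.

**Theorem B implies Theorem A.** Put $t=q^2$. Then $\Delta=\prod_\alpha(1-e^\alpha)(1-qe^\alpha)$, so Weyl's integration formula gives $\langle\chi_V\rangle=P_V(-q)/P_{\mathbb C}(-q)$. By (F1), $P_{\mathbb C}(-q)=M(1)\prod(1-t^{d_i})$. Hence $P_V(-q)=M(\chi_V)\prod(1-t^{d_i})$, which is Theorem A at $u=-q$. ∎

## 3. Counting zeros and poles

Throughout, $V$ is small. We regard
$$\delta_V=\langle\chi_V\rangle-M(\chi_V)/M(1)$$
as a rational function of $q$ over an algebraic closure $K$ of $\mathbb Q(t)$. Zeros and poles are counted with multiplicity. For a $\mathfrak g$-module $U$, put $S(U)=\operatorname{Hilb}_t(U\otimes\mathbb C[\mathfrak g])^G$.

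The first lemma extends Broer's theorem to 1-forms. The complex in its proof goes back to Dixmier.

**Lemma 1.** $\operatorname{Hilb}_t(V^0\otimes\mathfrak h\otimes\mathbb C[\mathfrak h])^W=(1-t)\,S(V\otimes\mathfrak g)+S(V)\sum_i t^{d_i}$.

*Proof.* Write $\mathcal O=\mathbb C[\mathfrak g]$ and consider the graded complex
$$0\to\bigoplus_i\mathcal O(-d_i)\to\mathfrak g\otimes\mathcal O(-1)\to\mathfrak g\otimes\mathcal O,$$
with maps $(f_i)\mapsto\sum f_i\nabla p_i$ and $\xi\mapsto[x,\xi(x)]$. By (F2) it is exact modulo $(p_1,\dots,p_r)$. Indeed, if $[x,\xi(x)]=0$ on the nilpotent cone, then $\xi=\sum f_i\nabla p_i$ on the regular locus for unique regular functions $f_i$, and these extend by normality.

Apply $(V\otimes-)^G$. We get a complex $0\to A_2\to A_1\to A_0$ of graded free $I$-modules which is exact modulo $(p_1,\dots,p_r)$. By the graded Nakayama lemma, $A_2\to A_1$ and $A_1/A_2\to A_0$ are split injections. So $C=\operatorname{coker}(A_1\to A_0)$ is free of rank $r\dim V^0$, and its Hilbert series is the right side of the lemma.

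View $A_0$ as the space of equivariant $V$-valued 1-forms on $\mathfrak g$. Since $[x,\mathfrak g]\perp\mathfrak h$ for $x\in\mathfrak h$, pulling back to $\mathfrak h$ gives a graded map
$$C\to B:=(V^0\otimes\Omega^1(\mathfrak h))^W$$
between free $I$-modules of the same rank. It suffices to show that this map is onto outside codimension 2, for then its determinant is a unit. By (F3), its image contains $df$ for every $f\in(V^0\otimes\mathbb C[\mathfrak h])^W$.

Complete at a point $x\in\mathfrak h$ lying on at most one reflecting hyperplane. This replaces $W$ by the stabilizer $W_x$, and polynomials by power series at $x$. If $W_x=1$, the forms $df$ clearly generate $B$.

If $W_x=\{1,s\}$, choose coordinates $y,z_2,\dots,z_r$ centred at $x$, with $sy=-y$ and $sz_i=z_i$. Let $v_\pm$ range over the $(\pm1)$-eigenvectors of $s$ in $V^0$. The completion of $B$ is generated over $\mathbb C[[y^2,z]]$ by
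$$v_+dz_i=d(z_iv_+),\qquad 2yv_+dy=d(y^2v_+),\qquad v_-dy=d(yv_-),$$
$$yv_-dz_i=d(z_iyv_-)-z_i\,d(yv_-).$$
All of these lie in the completed image. ∎

**Lemma 2** (five zeros). *The function $\delta_V$ vanishes at $q=t$, and vanishes to order at least two at $q=0$ and at $q=\infty$. Hence $\delta_V=0$ if it has at most four poles.*

*Proof.* At $q=t$ we have $\delta_V=\dim V^G-\dim(V^0)^W$. This is zero by (F3) in degree 0.

Near $q=0$,
$$\Delta=\Big(1-q(1-t)\sum_\alpha e^\alpha+O(q^2)\Big)\prod_\alpha\frac{1-e^\alpha}{1-te^\alpha}.$$
Multiply $\Delta$ by the scalar $|W|^{-1}(1-t)^{-r}\big(1-qr(1-t)-q\sum t^{d_i}\big)$, which does not change $\langle\,\cdot\,\rangle$. By Weyl's integration formula, $\int_T\chi_V\Delta$ becomes
$$S(V)-q\Big((1-t)S(V\otimes\mathfrak g)+S(V)\sum t^{d_i}\Big)+O(q^2).$$
By (F3) and Lemma 1, this is $M(\chi_V)+O(q^2)$. Dividing by the same expression for the trivial module gives $\delta_V=O(q^2)$.

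Finally, $\delta_V$ is invariant under $(q,t)\mapsto(q^{-1},t^{-1})$. For $\langle\chi_V\rangle$ this is (F4), and the substitution multiplies $M$ by $(t/q)^r$. This gives the double zero at $\infty$. ∎

For a small weight $\lambda\ne0$ put
$$k_\lambda=\frac{2(\lambda,\rho)}{(\lambda,\lambda)},\qquad \pi_\lambda=\begin{cases}1-qt^{k_\lambda}&\text{if }k_\lambda\in\mathbb Z,\\ 1&\text{otherwise.}\end{cases}$$

**Lemma 3** (poles of the left side). *We have $\langle\chi_V\rangle\prod_\lambda\pi_\lambda\in R:=K[q^{\pm1}]$, where $\lambda$ runs over the distinct nonzero dominant weights of $V$.*

*Proof.* These weights are small. By induction on dominance order, it suffices to show that $\pi_\lambda\langle m_\lambda\rangle\in\sum_{\mu<\lambda}R\langle m_\mu\rangle$.

By (F4), the operator $(D_f-f(t^\rho))/(q-1)$ is triangular over $R$, and $\langle\,\cdot\,\rangle$ vanishes on its image. Therefore
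$$\frac{f(q^\lambda t^\rho)-f(t^\rho)}{q-1}\,\langle m_\lambda\rangle\in\sum_{\mu<\lambda}R\langle m_\mu\rangle .$$
Let $J\subset R$ be the ideal generated by the numerators as $f$ varies. We must show that $(q-1)\pi_\lambda\in J$.

The weight $\lambda$ is primitive in $Q$. Indeed, every nonzero dominant element of $Q$ dominates the short dominant root $\theta_s$, so a proper multiple of it dominates $2\theta_s$. Hence $q\mapsto q^\lambda t^\rho$ is a closed embedding of $K^\times$ in the torus $\operatorname{Hom}(P^\vee,K^\times)$.

Since $t^\rho$ has trivial stabilizer, the functions $f-f(t^\rho)$ cut out the reduced finite scheme $Wt^\rho$. So $J$ is radical, and its zeros satisfy $q^\lambda=t^{w\rho-\rho}$ for some $w\in W$. By primitivity, $q=t^{-k}$ with $k\in\mathbb Z$ and $w\rho=\rho-k\lambda$. Taking norms gives $k=0$ or $k=k_\lambda$. ∎

By (F1), the poles of $M(\chi_V)/M(1)$ are among the zeros of $\prod(1-qt^{e_i})$. The next lemma removes some of them.

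**Lemma 4** (poles of the right side). *Let $V=V_\lambda$, and let $m>0$ be prime to $h$. If $\operatorname{ht}\lambda<r(h+1-m)/2$, then $M(\chi_V)$ vanishes at $q=t^{-m}$.*

*Proof.* Since $\det(1-t^{-m}w)=(-t^{-m})^r\,\mathrm{sgn}(w)\det(1-t^mw)$, (F5) gives
$$M(\chi_V)\big|_{q=t^{-m}}=(-t^{-m})^r\operatorname{Hilb}_t\operatorname{Hom}_W(V^0\otimes\mathrm{sgn},L_m).\tag{1}$$
The graded character of $L_m$ is palindromic of degree $r(m-1)$. So if (1) is nonzero, a constituent of $V^0\otimes\mathrm{sgn}$ occurs in $L_m$ in degree at most $r(m-1)/2$. It then occurs in $\mathbb C[\mathfrak h]$, and hence in $H$, in degree at most $r(m-1)/2$.

By (F1), a constituent of $V^0$ therefore occurs in $H$ in degree at least $r(h+1-m)/2$. By (F3) and (F2), that degree is at most $\operatorname{ht}\lambda$, a contradiction. ∎

## 4. The exceptional types

We may take $V=V_\lambda$ with $\lambda\neq0$. The table lists the nonzero small weights (see [R2] or [AH]) in Bourbaki's numbering. The exponents in bold are prime to $h$. The last column is $r(h+1-m)/2$ for the largest bold exponent $m$.

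| Type | small weights $\lambda$ | $\operatorname{ht}\lambda$ | $k_\lambda$ | exponents | bound |
|---|---|---|---|---|---|
| $G_2$ | $\omega_1,\ \omega_2$ | 3, 5 | 5, 3 | **1**, 5 | 6 |
| $F_4$ | $\omega_4,\ \omega_1,\ \omega_3$ | 8, 11, 15 | 11, 8, 7 | **1, 5**, 7, 11 | 16 |
| $E_6$ | $\omega_2,\ \omega_1+\omega_6,\ \omega_4,\ \omega_1+\omega_3,\ 3\omega_1$ | 11, 16, 21, 23, 24 | 11, 8, 7, 23/4, 4 | **1**, 4, **5**, 7, 8, 11 | 24 |
| $E_7$ | $\omega_1,\ \omega_6,\ \omega_3,\ 2\omega_7,\ \omega_2+\omega_7$ | 17, 26, 33, 27, 38 | 17, 13, 11, 9, 19/2 | **1, 5, 7**, 9, 11, 13, 17 | 42 |
| $E_8$ | $\omega_8,\ \omega_1,\ \omega_7,\ \omega_2$ | 29, 46, 57, 68 | 29, 23, 19, 17 | **1, 7, 11, 13**, 17, 19, 23, 29 | 72 |

In $E_6$ there are also the dual weights $\omega_5+\omega_6$ and $3\omega_6$, with the same data as $\omega_1+\omega_3$ and $3\omega_1$. No irreducible small module has both $3\omega_1$ and $3\omega_6$ as weights.

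Lemma 4 shows that $M(\chi_V)$ vanishes at $q=t^{-m}$ for every bold $m$, except when $m=5$ and $\lambda=3\omega_1$ (or its dual) in $E_6$. We check that it vanishes there too.

In that case $V$ is a quotient of $S^3V_{\omega_1}$. So $V^0$ is spanned by images of products $v_av_bv_c$ of weight vectors with $a+b+c=0$. The roots orthogonal to $a$ form a system $D_5$. Since $(a,b)=-\frac12(a,a)$, the weight $b$ restricts to a weight of its vector representation. So the roots orthogonal to $a,b,c$ form a system $D_4$. As $\omega_1$ is minuscule, the corresponding subalgebra kills $v_a,v_b,v_c$, and its Weyl group $W'$ fixes their product.

Thus each constituent of $V^0\otimes\mathrm{sgn}$ contains the sign character of some such $W'$. But 5 is an exponent of $D_4$, so Solomon's formula and the analogue of (1) for $W'$ show that this character does not occur in $L_5$. Hence (1) vanishes.

Together with Lemma 3, this shows that $\delta_V$ has only simple poles, at points $q=t^{-k}$ with $k$ in
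$$\{3,5\},\quad\{7,8,11\},\quad\{4,7,8,11\},\quad\{9,11,13,17\},\quad\{17,19,23,29\}$$
for $G_2,F_4,E_6,E_7,E_8$ respectively. By Lemma 2, $\delta_V=0$. ∎

## 5. The classical types

### 5.1. Type A

A dominant weight $\lambda\in Q$ of $\mathfrak{sl}_n$ with $\lambda_1\ge2$ and $\lambda_n\le-2$ dominates twice the highest root. Both sides of Theorem B are unchanged by duality. So we may assume that $\chi_V=s_\mu/s_{(1^n)}$ for a partition $\mu$ of $n$. By Schur–Weyl duality, $V^0$ is then the Specht module of $\mu$ tensored with $\mathrm{sgn}$.

The Macdonald polynomials are orthogonal for $\Delta$, and also for the scalar product given on power sums by $(p_\mu,p_\nu)=\delta_{\mu\nu}z_\mu\prod(1-q^{\mu_i})/(1-t^{\mu_i})$ [M1, VI.4 and VI.9]. Computing the coefficient of $P_{(1^n)}=s_{(1^n)}$ in $s_\mu$ in both ways gives
$$\langle\chi_V\rangle=(s_\mu,s_{(1^n)})/(s_{(1^n)},s_{(1^n)}).$$
By Frobenius' formula, $(s_\mu,s_{(1^n)})=\frac{1-q}{1-t}M(\chi_V)$. The case $\mu=(1^n)$ gives the denominator. ∎

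### 5.2. Types B, C, D: a difference equation

Let $G$ be $SO_{2n+1}$ or $Sp_{2n}$ with $n\ge2$, or $SO_{2n}$ with $n\ge4$. Let $x_1,\dots,x_n$ be the usual torus coordinates, and put
$$U(u)=u+u^{-1},\quad X_i=U(x_i),\quad Y=U(y),\quad \Pi(y)=\prod_i(Y-X_i),\quad \chi=\sum_iX_i .$$

A small weight does not dominate $(2,0,\dots)$ in type B, or $(2,2,0,\dots)$ in types C and D. So it has the form $(1^k)$ in type B, and $(1^k)$ or $(2,1^k)$ in types C and D, up to the sign of the last coordinate in type D.

In type D both functionals are invariant under $x_n\mapsto x_n^{-1}$, so we may symmetrize $\chi_V$ under this map. The orbit sums of the weights above under all signed permutations are linear combinations of the coefficients of $\Pi$ and $\chi\Pi$. It is therefore enough to prove
$$\langle\Pi\rangle=\frac{M(\Pi)}{M(1)}\quad\text{(types B, C, D)},\qquad\quad\langle\chi\Pi\rangle=\frac{M(\chi\Pi)}{M(1)}\quad\text{(types C, D)}.\tag{2}$$

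Define $b(u)$ and $\kappa=b(\infty)$ as follows.

| | B | C | D |
|---|---|---|---|
| $b(u)$ | $\dfrac{(1-tu)(1-qu^2)}{(1-u)(1-tu^2)}$ | $\dfrac{1-qtu^2}{1-u^2}$ | $\dfrac{1-qu^2}{1-tu^2}$ |
| $\kappa$ | $q$ | $qt$ | $q/t$ |

Let $\varphi_i(x_i)$ be the product of the factors of $\Delta$ that involve a positive power of $x_i$. Then
$$A_i(u):=\frac{\varphi_i(qu)}{\varphi_i(u)}=t^{n-1}\,b(u)\,\frac{1-tu^2}{1-qu^2}\prod_{j\ne i}\frac{U(tu)-X_j}{U(u)-X_j}.$$
With $\tau_i$ the shift $x_i\mapsto qx_i$, define
$$D=\sum_{i,\pm}A_i(x_i^{\pm1})(\tau_i^{\pm1}-1),\qquad (Lf)(y)=\sum_\pm b(y^{\pm1})\big(f(t^{\pm1}y)-f(y)\big).$$

For polynomials $f,g$ in the $X_i$ we have $\langle gDf\rangle=\langle fDg\rangle$. To see this, note that $A_i(x_i)\Delta$ equals $\varphi_i(qx_i)\varphi_i(1/x_i)$ times a factor free of $x_i$. It is holomorphic on $1\le|x_i|\le1/q$ and invariant under $\sigma:x_i\mapsto1/(qx_i)$. Also $\tau_if=\sigma f$. Shifting the contour gives
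$$\int_T g\,(\sigma f-f)\,A_i(x_i)\Delta=-\frac12\int_T(\sigma g-g)(\sigma f-f)\,A_i(x_i)\Delta,$$
which is symmetric in $f$ and $g$. The term with $x_i^{-1}$ contributes the same amount.

The next lemma is a special case of Mimachi's kernel identity [Mi]. We include a proof.

**Lemma 5.** *Put $c=\dfrac{q(1-t)}{t^n(1-q)}$ and $\varepsilon_n=(t^{-n}-1)(1-\kappa t^n)$. For every $n\geq 0$,*
$$cD\Pi+L\Pi=\varepsilon_n\Pi .$$

*Proof.* Sum the residues of the rational 1-form
$$b(u)\left(\frac{\Pi(tu)}{\Pi(u)}-1\right)\frac{dU(u)}{U(u)-Y}.$$
The poles of $b$ contribute nothing, because $dU$ vanishes at $u=\pm1$, and $\Pi(tu)=\Pi(u)$ when $tu^2=1$.

The residues at $y^{\pm1}$ sum to $L\Pi/\Pi$. Using $U(au)-U(u)=(1-a)(1-au^2)/(au)$ for $a=t$ and $a=q$, the residue at $x_i^{\pm1}$ is $cA_i(x_i^{\pm1})(\tau_i^{\pm1}\Pi-\Pi)/\Pi$. The residues at $0$ and $\infty$ are $1-t^{-n}$ and $\kappa(1-t^n)$, with sum $-\varepsilon_n$. ∎

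Since $D\Pi$ has degree less than $n$ in $Y$, the lemma shows that $L$ is triangular on $\mathbb C[Y]$ with diagonal entries $\varepsilon_0,\varepsilon_1,\dots$. These are distinct, so each eigenspace of $L$ is a line.

As $\langle D\Pi\rangle=\langle\Pi D1\rangle=0$, we get
$$L\langle\Pi\rangle=\varepsilon_n\langle\Pi\rangle.\tag{3}$$
In types C and D, the operator $L$ preserves parity in $Y$. So the coefficient of $Y^{n-1}$ in Lemma 5 gives $cD\chi=(\varepsilon_n-\varepsilon_{n-1})\chi$. Self-adjointness of $D$ then gives
$$L\langle\chi\Pi\rangle=\varepsilon_{n-1}\langle\chi\Pi\rangle.\tag{4}$$

### 5.3. The Weyl group side

The trace of $w$ on $V^0$ is the average of $\chi_V$ over the coset of $T$ representing $w$. As a class function of $g\in G$, the polynomial $\Pi$ equals $y^{-n}\det(1-yg)$, divided by $1-y$ in type B. Split the signed permutation $w$ into cycles.

- A positive $\ell$-cycle contributes a factor $y^{-\ell}+y^\ell-z-z^{-1}$, with $z$ uniform on the unit circle and independent for different cycles. Its average is $y^{-\ell}+y^\ell$.
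- On the block of a negative $\ell$-cycle, $g$ permutes $2\ell$ lines cyclically, with $g^{2\ell}=-1$ in type C and $g^{2\ell}=1$ in types B and D. The factor is $y^{-\ell}+y^\ell$ or $y^{-\ell}-y^\ell$ respectively.
- Let $\nu$ be the number of negative cycles. In type B the remaining diagonal entry of $g$ is $(-1)^\nu$. In type D, $\nu$ must be even.

Positive and negative $\ell$-cycles contribute $\frac{1-q^\ell}{1-t^\ell}$ and $\frac{1+q^\ell}{1+t^\ell}$ respectively to $\det(1-qw)/\det(1-tw)$. For cycle weights $a_\ell^\pm$, the averages over all signed permutations have generating function $\exp\sum_\ell(a^+_\ell+a^-_\ell)s^\ell/2\ell$. The two series $\exp\sum_\ell\big(\frac{1-q^\ell}{1-t^\ell}\pm\frac{1+q^\ell}{1+t^\ell}\big)\frac{s^\ell}{2\ell}$ are
$$F_+(s)=\frac{(qts;t^2)}{(s;t^2)},\qquad F_-(s)=\frac{(qs;t^2)}{(ts;t^2)}.$$
They satisfy
$$F_+(ts)=\frac{F_-(s)}{1-qs},\qquad F_-(ts)=(1-s)F_+(s).\tag{5}$$

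From now on put $u=s/y$ and $v=sy$. Define $E_n(y)=[s^n]F_+(u)F_-(v)$ and $\bar E_n(y)=E_n(1/y)$. Then $M(\Pi)=f_n$, where
$$f_n=\frac{E_n-y\bar E_n}{1-y}\ \ \text{(B)},\qquad f_n=[s^n]F_+(u)F_+(v)\ \ \text{(C)},\qquad f_n=E_n+\bar E_n\ \ \text{(D)}.$$
These generating functions are those of Rogers' $q$-ultraspherical polynomials and of Askey's polynomials on the unit circle.

In types C and D, $\chi=\operatorname{tr}g$ is the sum of $z+z^{-1}$ over the positive 1-cycles. The average of $(z+z^{-1})(Y-z-z^{-1})$ is $-2$. Marking one such cycle in the generating function gives
$$M(\chi\Pi)=-\frac{1-q}{1-t}\,f_{n-1}.\tag{6}$$

**Lemma 6.** $Lf_n=\varepsilon_nf_n$.

*Proof.* *Type C.* Write $b=b(y)=\frac{u-\kappa v}{u-v}$ and $\bar b=b(1/y)=1+\kappa-b$. We need
$$bf_n(ty)+\bar bf_n(y/t)=(t^{-n}+\kappa t^n)f_n(y).$$
Multiply by $(ts)^n$ and sum over $n$. Since $F_+(t^2s)=F_+(s)\frac{1-s}{1-\kappa s}$, the claim becomes
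$$b(1-v)(1-\kappa u)+\bar b(1-u)(1-\kappa v)=(1-\kappa u)(1-\kappa v)+\kappa(1-u)(1-v).$$
Both sides equal $(1+\kappa)(1+\kappa uv)-2\kappa(u+v)$.

*Types B and D.* Put $\beta=\frac{1-qy^2}{1-ty^2}$. We claim that
$$\beta E_n(ty)=t^{-n}E_n+(\beta-1)\bar E_n,\qquad \beta\bar E_n(ty)=qt^{n-1}\bar E_n+(\beta-q/t)E_n.\tag{7}$$
Multiply these by $(ts)^n$ and $s^n$ respectively, sum over $n$, and divide by $F_+(u)F_-(v)/(1-qv)$. By (5) they become
$$\beta(1-tv)=1-qv+(\beta-1)(1-u),$$
$$\beta(1-qu/t)=(q/t)(1-u)+(\beta-q/t)(1-qv).$$
Each says that $\beta(u-tv)=u-qv$, which is true.

By (7), the expression $b(y)\big(f_n(ty)-f_n(y)\big)$ equals
$$(t^{-n}-q/t)E_n+(qt^{n-1}-1)\bar E_n\quad\text{in type D},$$
$$\frac{t^{-n}E_n-qt^ny\bar E_n}{1-y}-\frac{1-qy}{1-y}\,f_n\quad\text{in type B}.$$
Add its image under $y\mapsto1/y$. In both cases we obtain $Lf_n=(t^{-n}+\kappa t^n-1-\kappa)f_n=\varepsilon_nf_n$. ∎

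### 5.4. Conclusion

By (3) and Lemma 6, both $\langle\Pi\rangle$ and $M(\Pi)/M(1)$ are monic eigenvectors of $L$ with eigenvalue $\varepsilon_n$. So they are equal, which is the first identity in (2).

In types C and D, (4), (6) and Lemma 6 show that $\langle\chi\Pi\rangle$ and $M(\chi\Pi)/M(1)$ are both multiples of $f_{n-1}$. It remains to compare their coefficients of $Y^{n-1}$. That is, we must prove Theorem B for the small character $\chi^2$.

Its nonzero dominant weights are $(1,1,0,\dots)$ and $(2,0,\dots)$. So $\langle\chi^2\rangle$ has at most two poles in $K^\times$, by Lemma 3. By (6) and Solomon's formula, $M(\chi^2)/M(1)$ is a polynomial in $q$ divided by $1-qt^{2n-1}$ in type C, and by $(1-qt^{2n-3})(1-qt^{n-1})$ in type D. The difference therefore has at most four poles, and it vanishes by Lemma 2.

This proves (2), and completes the proof of Theorems B and A. ∎

## References

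- [AH] P. Achar, A. Henderson, *Geometric Satake, Springer correspondence, and small representations*, Selecta Math. 19 (2013).
- [Ba] Y. Bazlov, *Graded multiplicities in the exterior algebra*, Adv. Math. 158 (2001).
- [BEG] Yu. Berest, P. Etingof, V. Ginzburg, *Finite-dimensional representations of rational Cherednik algebras*, IMRN (2003).
- [Br] A. Broer, *The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants*, Indag. Math. 6 (1995).
- [D1] S. Di Trani, *On Reeder's conjecture for type B and C Lie algebras*, arXiv:2003.06836.
- [D2] S. Di Trani, *Reeder's conjecture for even orthogonal Lie algebras*, arXiv:2011.02139.
- [K] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).
- [M1] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [M2] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge, 2003.
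- [Mi] K. Mimachi, *A duality of Macdonald–Koornwinder polynomials and its application to integral representations*, Duke Math. J. 107 (2001).
- [R1] M. Reeder, *Exterior powers of the adjoint representation*, Canad. J. Math. 49 (1997).
- [R2] M. Reeder, *Zero weight spaces and the Springer correspondence*, Indag. Math. 9 (1998).
- [Ro] R. Rouquier, *q-Schur algebras and complex reflection groups*, Mosc. Math. J. 8 (2008).
- [RSh] V. Reiner, A. Shepler, *Invariant derivations and differential forms for reflection groups*, arXiv:1612.01031.
- [RSo] V. Reiner, E. Sommers, *Weyl group q-Kreweras numbers and cyclic sieving*, arXiv:1605.09172.
- [So] L. Solomon, *Invariants of finite reflection groups*, Nagoya Math. J. 22 (1963).
- [St1] J. Stembridge, *First layer formulas for characters of SL(n,C)*, Trans. Amer. Math. Soc. 299 (1987).
- [St2] J. Stembridge, *Graded multiplicities in the Macdonald kernel, Part I*, Int. Math. Res. Papers (2005).
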